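\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\ConvFDD}{\overset{f.d.d.}{\longrightarrow}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{A short proof of the sensitivity of the Hermite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bai and Taqqu proved that a Hermite rank above one is unstable under shifts and scalings, and found the limits of long-memory partial sums under a shift that vanishes as the sample grows. We give short proofs of both results under the original hypotheses. The first follows from the heat equation and the completeness of the Hermite polynomials, without analytic function theory. The six regimes of the second are read off from one identity. The only limit theorem for partial sums that we assume is the classical one of Breuer and Major.
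\end{abstract}
\blfootnote{\textbf{Key words:} Long memory; Hermite rank; heat equation; Hermite process; asymptotic independence.}
\blfootnote{\textbf{AMS Classification:} 60F05, 60G15, 62M10.}

\section{Introduction}

Let $\{Y(n)\}$ be a stationary Gaussian sequence with mean $0$ and variance $1$. We assume that it has \emph{long memory}: for some $\lambda>0$ and some \emph{Hurst index} $H\in(1/2,1)$,
\begin{equation}\label{eq:cov}
r(n):=\E Y(n)Y(0)\sim\lambda n^{2H-2},\qquad n\to\infty .
\end{equation}
The behavior of the partial sums of $G(Y(n))$ is then governed by the Hermite expansion of $G$.

Write $Z$ for a standard normal variable, $\gamma$ for its law and $\phi$ for its density. The \emph{Hermite polynomials} $H_m=(-1)^m\phi^{(m)}/\phi$, $m\ge0$, form an orthogonal basis of $L^2(\gamma)$. They satisfy $H_m'=mH_{m-1}$ and, for jointly Gaussian standard normal variables $X,X'$,
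\begin{equation}\label{eq:orth}
\E H_m(X)H_{m'}(X')=\mathbf 1_{\{m=m'\}}\,m!\,(\E XX')^m .
\end{equation}

\begin{Def}
Let $G=\sum_{m\ge0}c_mH_m\in L^2(\gamma)$, so that $c_m=\E[G(Z)H_m(Z)]/m!$. The \emph{Hermite rank} of $G$ is the least $k\ge1$ with $c_k\ne0$. It is finite unless $G$ is a.e.\ constant.
\end{Def}

We shall use the following theorem of \citet{BM}; see also \citet{NN}, Theorem 1.1. Here $\ConvFDD$ stands for convergence of finite-dimensional distributions in $t\ge0$ as $N\to\infty$, and $B$ is a standard Brownian motion.

\begin{Thm}\label{Thm:BM}
If $G\in L^2(\gamma)$ has Hermite rank $k$ and $H<1-\frac1{2k}$, then
\[
N^{-1/2}\sum_{n=1}^{[Nt]}\big[G(Y(n))-\E G(Z)\big]\ConvFDD\sigma B(t),
\qquad \sigma^2=\sum_{n\in\mathbb Z}\Cov[G(Y(n)),G(Y(0))]<\infty .
\]
\end{Thm}

For $H>1-\frac1{2k}$, \citet{DM} and \citet{Taqqu} showed that the limit is instead a multiple of the \emph{Hermite process} of order $k$. For $m(2-2H)<1$, the process of order $m$ is
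\begin{equation}\label{eq:Herm}
Z_{H,m}(t)=I_m\Big(\int_0^t g_s^{\otimes m}\,ds\Big),\qquad g_s(v)=\kappa\,(s-v)_+^{H-3/2},
\end{equation}
where all the multiple Wiener--It\^o integrals $I_m$ are taken with respect to one two-sided Brownian motion. We choose $\kappa>0$ with $\kappa^2\int_0^\infty(v+v^2)^{H-3/2}dv=\lambda$, so that a change of variable gives
\begin{equation}\label{eq:gram}
\int_\R g_s(v)g_{s'}(v)\,dv=\lambda|s-s'|^{2H-2}.
\end{equation}
About $I_m$ we need only that $\E I_m(f)I_m(\tilde f)=m!\langle f,\tilde f\rangle$ for symmetric $f,\tilde f\in L^2(\R^m)$, and that $I_m(f^{\otimes m})=H_m(I_1(f))$ for a unit vector $f\in L^2(\R)$. For these facts and those on $H_m$, see \citet{NP}, Chapters 1 and 2.

\citet{BT} asked how this picture responds to a perturbation of $G$; the statistical motivation is given in \citet{BTstat}. We give simpler proofs of their two main results.
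\begin{enumerate}
\item \emph{Instability under shifts, scalings and affine maps} (Theorems 2.1, 2.2 and 2.5 of \cite{BT}). The original proofs show that the first Hermite coefficient is a nonzero analytic function of the parameters. They use the analyticity and uniqueness of Laplace transforms and, for affine maps, the theorems of Siciak and Morera. We need only smoothness. At each point the derivatives of that coefficient are themselves Hermite coefficients, so they cannot all vanish.

\item \emph{The limit theorem under a vanishing shift} (Theorem 3.1 of \cite{BT}). The original proof compares orders of magnitude regime by regime, and then invokes the multivariate limit theorems of \citet{BTmulti}. Those rest on the spectral method of \cite{DM} and on theorems of \citet{PeT} and \citet{NR}. We replace the comparisons by the fact that a convex function lies below its chord. We prove the joint limits directly, by one covariance computation and one integration by parts.
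\end{enumerate}
The variants in Theorems 2.6, 3.3 and 3.4 of \cite{BT} are not discussed here.

Several ingredients are borrowed. The relation between Hermite coefficients and derivatives of $\E G(Z+x)$ is classical; see \citet{HH} and \cite{BT}. Expanding the shifted function and applying Taylor's formula to its coefficients is also the first step in \cite{BT}. Sorting zeros by their order and applying the implicit function theorem is how \citet{Mit} treats analytic functions, and zero sets of much more general parabolic equations are studied by \citet{Ang}. Approximations of Hermite processes like the one in Lemma \ref{Lem:nclt} appear in \citet{NNT} and \citet{PiT}. Integration by parts is used to prove asymptotic independence by \citet{Pim} and \citet{Tud}. Among later work, the closest is that of \citet{CMM}, who quantify the instability under a random shift, again through analytic functions.

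Sections \ref{Sec:affine} and \ref{Sec:near} state the two theorems. Section \ref{Sec:aux} contains four lemmas, from which the theorems are deduced in Section \ref{Sec:proof}.

We write $\|\cdot\|$ for the norm of $L^2(\gamma)$ and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. Constants $C$ do not depend on $N$.

\section{How shifts and scalings act on the rank}\label{Sec:affine}

The three instability results can be stated together.

\begin{Thm}[Instability of the rank]\label{Thm:instab}
Let $G:\R\to\R$ be measurable, with $G(\pm M_1+M_2\,\cdot)\in L^2(\gamma)$ for some $M_1\ge0$ and $M_2>0$. Then $G(x+y\,\cdot)\in L^2(\gamma)$ for all $(x,y)$ in $D=[-M_1,M_1]\times(0,M_2]$, and the set
\[
E=\{(x,y)\in D:\ G(x+y\,\cdot)\text{ has Hermite rank}\ge2\}
\]
has the following properties.
\begin{enumerate}[(a)]
\item If $G$ is not a.e.\ constant, then $\{x:(x,y)\in E\}$ is finite for each $y$.
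\item If $G$ is not a.e.\ even, then $\{y:(0,y)\in E\}$ has no accumulation point in $(0,M_2]$.
\item If $G$ is not a.e.\ constant, then $E$ is covered by countably many smooth curves. It therefore has Hausdorff dimension at most $1$ and planar Lebesgue measure $0$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Part (a) with $M_2=y=1$ gives Theorem 2.1 of \cite{BT}, part (b) with $M_1=0$ gives their Theorem 2.2, and part (c) gives their Theorem 2.5.
\end{Rem}

\section{Approaching a higher order rank}\label{Sec:near}

By Theorem \ref{Thm:instab}, every sufficiently small nonzero shift produces rank one. If the shift tends to $0$ with the sample size, the limit depends on how it compares with a critical power $N^\beta$.

\begin{Thm}[Limits under a vanishing shift]\label{Thm:near}
Assume \eqref{eq:cov}. Let $G$ be not a.e.\ constant, with $G(\cdot\pm M)\in L^2(\gamma)$ for some $M>0$. Let $k\ge1$ be its Hermite rank and $c_k$ the corresponding coefficient. For a real sequence $x_N\to0$, put
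\[
S_N(t)=\sum_{n=1}^{[Nt]}\big[G(Y(n)+x_N)-\E G(Z+x_N)\big].
\]

\noindent$\bullet$ Central limit case: let $H<1-\frac1{2k}$ (so $k\ge2$) and $\beta=(1/2-H)/(k-1)$. If $x_N/N^\beta\to a\in\R$, then
\[
N^{-1/2}S_N(t)\ConvFDD kc_ka^{k-1}Z_{H,1}(t)+\sigma B(t),
\]
with $\sigma$ as in Theorem \ref{Thm:BM} and $B$ independent of $Z_{H,1}$.

\medskip
\noindent$\bullet$ Non-central limit case: let $H>1-\frac1{2k}$ and $\beta=H-1$. If $x_N/N^\beta\to a\in\R$, then, with $0^0=1$,
\[
N^{-1-k(H-1)}S_N(t)\ConvFDD c_k\sum_{m=1}^k\binom km a^{k-m}Z_{H,m}(t).
\]

\noindent$\bullet$ In either case, if $|x_N|/N^\beta\to\infty$, then
\[
N^{-H}x_N^{1-k}S_N(t)\ConvFDD kc_kZ_{H,1}(t).
\]
\end{Thm}

\begin{Rem}
This is Theorem 3.1 of \cite{BT}, with the constants made explicit and with shifts of either sign. In each case, their regimes (a), (b) and (c) correspond to $a=0$, $a>0$ and $x_N/N^\beta\to\infty$. Their Hermite processes differ from \eqref{eq:Herm} only by the factors $\kappa^m$.
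\end{Rem}

\section{Auxiliary results}\label{Sec:aux}

The first lemma is the only one needed for Theorem \ref{Thm:instab}.

\begin{Lem}\label{Lem:heat}
Suppose that $G(\cdot\pm M)\in L^2(\gamma)$ for some $M\ge0$.
\begin{enumerate}[(a)]
\item $G(x+y\,\cdot)\in L^2(\gamma)$ for $|x|\le M$ and $0<y\le1$. If $M>0$, then $\|G(\cdot+x)-G\|\to0$ as $x\to0$.
\item The function $u(x,s)=\E G(x+\sqrt s\,Z)$ is $C^\infty$ on $\R\times(0,2)$, and
\begin{equation}\label{eq:heat}
\partial_x^mu(x,s)=s^{-m/2}\,\E\big[G(x+\sqrt s\,Z)H_m(Z)\big],\qquad \partial_su=\tfrac12\partial_x^2u .
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For $|x|\le M$ and $0<y\le1$,
\[
\phi\Big(\frac{v-x}y\Big)\le\phi(v-x)\le e^{M|v|}\phi(v)\le e^{M^2/2}\big[\phi(v-M)+\phi(v+M)\big]=:w(v).
\]
Hence $\|f(x+y\,\cdot)\|^2\le y^{-1}\int f^2w$ for every measurable $f$. Since $G\in L^2(w)$, the first claim follows. The second is clear for continuous functions of compact support. These are dense in $L^2(w)$, and the bound just obtained is uniform in $x$, so it extends to $G$.

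(b) We have $u(x,s)=\int G(v)p(v,x,s)\,dv$, where $p=s^{-1/2}\phi((v-x)/\sqrt s)$. As $G\in L^2(\gamma)$, the Cauchy--Schwarz inequality gives $\int|G(v)|e^{-bv^2}dv<\infty$ for every $b>1/4$. Let $(x,s)$ range over a compact subset of $\R\times(0,2)$. Each partial derivative of $p$ in $(x,s)$ is $p$ times a polynomial in $v$ with bounded coefficients, so it is $O(e^{-bv^2})$ for some $b>1/4$. We may thus differentiate under the integral any number of times. Now use $\partial_x^mp=s^{-m/2}H_m((v-x)/\sqrt s)\,p$ and $\partial_sp=\frac12\partial_x^2p$.
\end{proof}

We turn to partial sums. Suppressing $t$ from the notation, set
\[
T_N[f]=\sum_{n=1}^{[Nt]}f(Y(n)),\qquad h(m)=\max\{1+m(H-1),\,1/2\}.
\]
Note that \eqref{eq:cov} implies $|r(n)|\le C(1+|n|)^{2H-2}$. The next lemma is the usual variance bound.

\begin{Lem}\label{Lem:var}
Let $m\ge1$, and let $f\in L^2(\gamma)$ be orthogonal to $H_0,\dots,H_{m-1}$. For $N\ge2$ and real weights $b_n$,
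\[
\Big\|\sum_{n=1}^{[Nt]}b_nf(Y(n))\Big\|_2\le C\,N^{h(m)}\,\|f\|\max_n|b_n|,
\]
with an extra factor $\sqrt{\log N}$ if $H=1-\frac1{2m}$. The constant depends only on $m$, $t$ and $r$.
\end{Lem}

\begin{proof}
By \eqref{eq:orth}, $|\E f(Y(i))f(Y(j))|\le\|f\|^2|r(i-j)|^m$. Moreover,
\[
\sum_{i,j=1}^{[Nt]}|r(i-j)|^m\le CN\sum_{n=1}^{[Nt]}n^{m(2H-2)},
\]
which is $O(N\log N)$ if $m(2H-2)=-1$ and $O(N^{2h(m)})$ otherwise.
\end{proof}

The remaining two lemmas involve no shift. They are the joint limits that \cite{BT} quotes from \cite{BTmulti}, and we prove them directly.

\begin{Lem}\label{Lem:nclt}
If $H>1-\frac1{2k}$, then $\big(N^{-h(m)}T_N[H_m]\big)_{1\le m\le k}\ConvFDD\big(Z_{H,m}(t)\big)_{1\le m\le k}$.
\end{Lem}

\begin{proof}
We approximate both sides by the same polynomials in finitely many Gaussian averages. Put
\[
\xi_N(s)=N^{1-H}Y(\lceil Ns\rceil),\qquad K_N(s,s')=\E\xi_N(s)\xi_N(s'),\qquad K_\infty(s,s')=\lambda|s-s'|^{2H-2}.
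\]
By \eqref{eq:cov}, $K_N\to K_\infty$ off the diagonal. Also $|K_N|\le CK_\infty$, because $1+|\lceil Ns\rceil-\lceil Ns'\rceil|\ge N|s-s'|$. Fix $t>0$ and $1\le m\le k$. Since $m(2-2H)<1$, dominated convergence gives
\begin{equation}\label{eq:K}
K_N\to K_\infty\quad\text{in }L^m([0,t]^2).
\end{equation}

For a centered Gaussian variable $X$ of variance $\tau^2$, let $\wick{X^m}=\tau^mH_m(X/\tau)$, read as a polynomial in $X$ and $\tau^2$. By \eqref{eq:orth}, $\E[\wick{X^m}\,\wick{\tilde X^m}]=m!\,(\E X\tilde X)^m$ for a centered Gaussian pair $(X,\tilde X)$. Divide $[0,t]$ into $q$ intervals $J$ of equal length, and set
\begin{align*}
U_N&=\int_0^t\wick{\xi_N(s)^m}\,ds, & X_{N,J}&=\frac1{|J|}\int_J\xi_N(s)\,ds,\\
U_\infty&=Z_{H,m}(t), & X_{\infty,J}&=I_1\Big(\frac1{|J|}\int_Jg_s\,ds\Big).
\end{align*}
The variable $U_N$ differs from $N^{-h(m)}T_N[H_m]$ by a fraction of one normalized summand, which tends to $0$ in $L^2$. So it suffices to study $U_N$.

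For $N\le\infty$, let $U_{N,q}=\sum_J|J|\,\wick{X_{N,J}^m}$. Let $P_1$ and $P_2$ be the operators that average a function on $[0,t]^2$ over the intervals $J$ in its first and second variable, respectively. Expanding the square gives
\begin{equation}\label{eq:block}
\E(U_N-U_{N,q})^2=m!\iint_{[0,t]^2}\big[K_N^m-2(P_2K_N)^m+(P_1P_2K_N)^m\big].
\end{equation}
This also holds for $N=\infty$, by the identity $\wick{I_1(f)^m}=I_m(f^{\otimes m})$, the isometry of $I_m$, Tonelli's theorem and \eqref{eq:gram}. The $P_i$ are contractions of $L^m([0,t]^2)$, so by \eqref{eq:K} the right side of \eqref{eq:block} converges, as $N\to\infty$, to its value at $N=\infty$. That value tends to $0$ as $q\to\infty$, since $P_if\to f$ in $L^m$ for continuous $f$, and hence for all $f\in L^m$. Thus
\begin{equation}\label{eq:approx}
\lim_{q\to\infty}\lim_{N\to\infty}\|U_N-U_{N,q}\|_2=\lim_{q\to\infty}\|U_\infty-U_{\infty,q}\|_2=0 .
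\end{equation}

Now consider finitely many pairs $(m,t)$ at once, and fix $q$. The corresponding $X_{N,J}$ form a centered Gaussian vector whose covariances are averages of $K_N$. By \eqref{eq:K}, these converge to the covariances of the $X_{\infty,J}$. The $U_{N,q}$ are fixed polynomials in the $X_{N,J}$ and their variances, so they converge jointly in law to the $U_{\infty,q}$. By \eqref{eq:approx}, the $U_N$ then converge jointly in law to the $U_\infty$.
\end{proof}

\begin{Lem}\label{Lem:indep}
In the setting of Theorem \ref{Thm:BM}, suppose that $\E G(Z)=0$. Then
\[
\big(N^{-H}T_N[H_1],\,N^{-1/2}T_N[G]\big)\ConvFDD\big(Z_{H,1}(t),\,\sigma B(t)\big),
\]
where $Z_{H,1}$ and $B$ are independent.
\end{Lem}

\begin{proof}
Each component converges, by Lemma \ref{Lem:nclt} with $k=1$ and by Theorem \ref{Thm:BM}. Linear combinations of their values at finitely many times in $[0,t]$ have the form
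\[
W=N^{-H}\sum_{n=1}^{[Nt]}\alpha_nY(n),\qquad F=N^{-1/2}\sum_{n=1}^{[Nt]}b_nG(Y(n)),
\]
with weights bounded uniformly in $n$ and $N$. We must show that $\Delta_N=\E e^{i(W+F)}-\E e^{iW}\,\E e^{iF}$ tends to $0$. By Lemma \ref{Lem:var}, replacing $G$ by a partial sum $f$ of its Hermite series changes $\Delta_N$ by at most $C\|G-f\|$. So we may assume that $G$ is a polynomial.

Let $\tau^2=\E W^2$, $\rho_n=\E WY(n)$, $\Phi=e^{i(\theta W+F)}$ and $\psi(\theta)=\E\Phi$. Gaussian integration by parts reads $\E[W\Phi]=\sum_n\rho_n\E[\partial\Phi/\partial Y(n)]$, and gives
\[
\psi'(\theta)=-\theta\tau^2\psi(\theta)-\E[A\Phi],\qquad A=N^{-1/2}\sum_{n=1}^{[Nt]}b_n\rho_nG'(Y(n)).
\]
Therefore
\[
|\Delta_N|=\big|\psi(1)-e^{-\tau^2/2}\psi(0)\big|=\Big|\int_0^1e^{(\theta^2-1)\tau^2/2}\,\E[A\Phi]\,d\theta\Big|\le\|A\|_2 .
\]
Here $|\rho_n|\le CN^{-H}\sum_{|j|\le Nt}|r(j)|\le CN^{H-1}$. Since $H_m'=mH_{m-1}$, the polynomial $G'$ is orthogonal to $H_0,\dots,H_{k-2}$. Lemma \ref{Lem:var} yields
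\[
\|A\|_2\le CN^{-1/2}N^{H-1+h(k-1)}\sqrt{\log N}.
\]
This tends to $0$, because $H-1+h(k-1)=\max\{1+k(H-1),\,H-1/2\}<1/2$.
\end{proof}

\section{Proof of the theorems}\label{Sec:proof}

\begin{proof}[Proof of Theorem \ref{Thm:instab}]
Replacing $G$ by $G(M_2\,\cdot)$ and $(x,y)$ by $(x,y)/M_2$, we may assume that $M_2=1$. Lemma \ref{Lem:heat} gives the integrability, and shows that $E=\{(x,y)\in D:\partial_xu(x,y^2)=0\}$. By Taylor's formula, the zeros of a smooth function of one variable cannot accumulate at a point where some derivative, of order $0$ or higher, is nonzero.

(a) For each $(x,y)\in D$, the function $G(x+y\,\cdot)$ is not a.e.\ constant, so it has a finite rank $k$. By \eqref{eq:heat}, $\partial_x^{k-1}(\partial_xu)(x,y^2)\ne0$. Hence the zeros of $\partial_xu(\cdot,y^2)$ accumulate at no point of the compact interval $[-M_1,M_1]$.

(b) For each $y\in(0,1]$, the function $G(y\,\cdot)$ is not a.e.\ even, so it has a nonzero Hermite coefficient of some odd order $2j+1$. By \eqref{eq:heat},
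\[
\partial_s^j(\partial_xu)(0,y^2)=2^{-j}\,\partial_x^{2j+1}u(0,y^2)\ne0 .
\]
Hence the zeros of $\partial_xu(0,\cdot)$ do not accumulate at $y^2$.

(c) A point of $E$ at which the rank is $k\ge2$ belongs to
\[
\Gamma_k=\{(x,y)\in\R\times(0,\sqrt2):\ \partial_x^{k-1}u(x,y^2)=0,\ \ \partial_x^ku(x,y^2)\ne0\}.
\]
By the implicit function theorem, $\Gamma_k$ is locally the graph of a smooth function of $y$. So countably many such graphs cover $E\subset\bigcup_{k\ge2}\Gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:near}]
We may assume that $\E G(Z)=0$ and $|x_N|\le M$. By \eqref{eq:heat}, the Hermite coefficients of $G(\cdot+x)$ are $c_m(x)=\partial_x^mu(x,1)/m!$. In particular, the derivatives of $u(\cdot,1)$ at $0$ vanish below order $k$, and the $k$th equals $k!\,c_k$. Taylor's formula gives, as $x\to0$,
\[
c_m(x)=\Big[\binom kmc_k+o(1)\Big]x^{k-m},\qquad 1\le m<k .
\]
Let $R_x$ be the orthogonal projection of $G(\cdot+x)-G$ on the closed span of $\{H_m:m\ge k\}$. Then
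\[
G(\cdot+x)-\E G(Z+x)=\sum_{m=1}^{k-1}c_m(x)H_m+G+R_x .
\]
By Lemma \ref{Lem:heat}(a), $\|R_{x_N}\|\to0$. Since $H\ne1-\frac1{2k}$, Lemma \ref{Lem:var} shows that $\varepsilon_N=N^{-h(k)}T_N[R_{x_N}]$ tends to $0$ in $L^2$.

Put $a_N=x_N/N^\beta$ and $\ell(m)=h(k)-(k-m)\beta$. In both cases $\ell(1)=H=h(1)$ and $\ell(k)=h(k)$, so $\ell$ is the chord of the convex function $h$ over $[1,k]$. Summing the last display along the sequence $Y(n)$, we obtain
\begin{equation}\label{eq:main}
\frac{S_N(t)}{N^{h(k)}}=\sum_{m=1}^{k-1}\Big[\binom kmc_k+o(1)\Big]a_N^{k-m}\,\frac{T_N[H_m]}{N^{\ell(m)}}+\frac{T_N[G]}{N^{\ell(k)}}+\varepsilon_N ,
\end{equation}
where the $o(1)$ terms are deterministic. It remains to find the limit of the vector
\[
\mathbf T_N=\Big(\frac{T_N[H_1]}{N^{\ell(1)}},\dots,\frac{T_N[H_{k-1}]}{N^{\ell(k-1)}},\frac{T_N[G]}{N^{\ell(k)}}\Big),
\]
which does not involve the shift.

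\medskip
\noindent$\bullet$ In the central limit case, the corner $m=1/(2-2H)$ of $h$ lies inside $(1,k)$, so $h<\ell$ on $(1,k)$. By Lemma \ref{Lem:var}, the components with $1<m<k$ tend to $0$ in $L^2$, whether or not a logarithm is present. Lemma \ref{Lem:indep} then gives
\[
\mathbf T_N\ConvFDD(Z_{H,1},0,\dots,0,\sigma B).
\]

\noindent$\bullet$ In the non-central limit case, $h=\ell$ on $[1,k]$ and $h(k+1)<h(k)$. By Lemma \ref{Lem:var}, $N^{-h(k)}T_N[G-c_kH_k]\to0$ in $L^2$. Lemma \ref{Lem:nclt} then gives
\[
\mathbf T_N\ConvFDD(Z_{H,1},\dots,Z_{H,k-1},c_kZ_{H,k}).
\]

If $a_N\to a\in\R$, letting $N\to\infty$ in \eqref{eq:main} proves the first two assertions. If $|a_N|\to\infty$, divide \eqref{eq:main} by $a_N^{k-1}$. The left side becomes $N^{-H}x_N^{1-k}S_N(t)$. On the right, only the term containing the first component of $\mathbf T_N$ survives (for $k=1$ this is $N^{-H}T_N[G]$), and its limit is $kc_kZ_{H,1}(t)$.
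\end{proof}

\end{document}
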